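\documentclass[12pt]{article}

\usepackage[a4paper, margin=2.6cm]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumitem, booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cG}{\mathcal{G}_{n,m}}
\newcommand{\cL}{\mathcal{L}_{n,m}}
\newcommand{\cR}{\mathcal{R}_{n,m}}
\newcommand{\cS}{\mathcal{S}_{n,m}}

\title{On the minimum Laplacian coefficients of connected\\ graphs with a given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Laplacian coefficient $c_k$ of a graph is the $k$-th elementary symmetric function of its Laplacian eigenvalues. We determine all the pairs $(n,m)$ for which a single graph minimizes every Laplacian coefficient among the connected graphs with $n$ vertices and $m$ edges. We also show that if $m-n$ exceeds an absolute constant and $3\le k\le n-2$, then every graph minimizing $c_k$ is one of three explicit threshold graphs.
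\end{abstract}

\bigskip\noindent
{\bf Keywords:} Laplacian coefficient, spanning forest, connected graph, threshold graph, uniformly minimal graph.

\bigskip\noindent
{\bf Mathematics Subject Classification:} 05C50, 05C35, 05C31.

\section{Introduction}

All graphs in this paper are finite and simple, and $K_1\lor G$ is obtained from $G$ by adding a dominating vertex. If $G$ has order $n$ and Laplacian matrix $\mathbf{L}(G)$, then its \emph{Laplacian coefficients} are defined by
\[
\det(xI+\mathbf{L}(G))=\sum_{k=0}^n c_k(G)\,x^{n-k}.
\]
By the matrix-tree theorem, $c_k(G)$ counts the rooted spanning forests of $G$ with $k$ edges.

Let $\cG$ consist of the connected graphs of order $n$ and size $m$. A graph is \emph{$c_k$-minimal} if it minimizes $c_k$ on $\cG$, and \emph{uniformly minimal} if it does so for every $k$. Only the values $2\le k\le n-1$ matter, since the other coefficients are constant on $\cG$.

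Zhou and Gutman \cite{ZG} proved that the star is uniformly minimal among trees; see also Mohar \cite{Mohar}. The unicyclic, bicyclic and tricyclic cases were then treated in \cite{SI}, \cite{HS} and \cite{PLG}, respectively. In 2021, Gong, Zou and Zhang obtained the following result.

\begin{theorem}[\cite{GZZ}]\label{gzz_th}
For $2\le k\le n-2$, every $c_k$-minimal graph is a threshold graph. If $n\ge 6$ and $m=n+3$, then no graph is uniformly minimal.
\end{theorem}

More recently, Zhang, Chen, Gong, Wang and Zhang \cite{ZCGWZ} found uniformly minimal graphs for certain ranges of $m$.

To describe the other known results, we need some notation. A \emph{cell} is a pair of integers $(i,j)$ with $1\le i<j$; it lies in \emph{row} $i$ and \emph{column} $j$. A \emph{diagram} of order $N$ is a set $D$ of cells with $j\le N$ that contains, along with any $(i,j)$, all the cells $(i',j')$ with $i'\le i$ and $j'\le j$. We regard $D$ as a graph of size $|D|$ on $\{1,\ldots,N\}$. Up to isomorphism, the diagrams are exactly the threshold graphs \cite{MP}. The \emph{column order} sorts cells first by $j$ and then by $i$, while the \emph{row order} sorts them first by $i$ and then by $j$. For $0\le f\le\binom N2$, we define the following diagrams of size $f$.
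\begin{itemize}
\item The \emph{quasi-complete graph} $L(f)$ consists of the first $f$ cells in the column order.
\item The \emph{quasi-star} $Q(N,f)$ consists of the first $f$ cells with $j\le N$ in the row order.
\item $R_p(f)$ consists of the first $f$ cells with $i\le p$ in the column order. We put $R(N,f)=R_p(f)$ for the least $p$ such that $R_p(f)$ fits on $N$ vertices.
\item If the last nonempty row of $Q(N,f)$, say row $p$, has exactly three cells, then $S(N,f)$ arises from $Q(N,f)$ by replacing $(p,p+3)$ with $(p+1,p+2)$. Otherwise, $S(N,f)=Q(N,f)$.
\end{itemize}
We omit the arguments when they are clear. With $e=m-n+1$, and with all three diagrams taken to have order $n-1$, let
\[
\cL=K_1\lor L(e),\qquad \cR=K_1\lor R(n-1,e),\qquad \cS=K_1\lor S(n-1,e).
\]

Minimizing $c_2$ is the same as maximizing the sum of squared degrees. This maximum was found by Ahlswede and Katona in 1978. The extremal graphs were studied in \cite{Byer,PPS} and completely described by \'Abrego, Fern\'andez-Merchant, Neubauer and Watkins.

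\begin{theorem}[\cite{AK,AFNW}]\label{ak_th}
Consider the maximum sum of squared degrees over all graphs of order $N$ and size $f$.
\begin{enumerate}[label=\textbf{(\roman*)}]
\item It is attained by $L$ or by $Q$, and it is attained by $L$ if $f>N(N+1)/4$.
\item If it is not attained by $L$, then every graph attaining it is one of $Q$, $R$ and $S$.
\end{enumerate}
\end{theorem}

At the other end, $c_{n-1}/n$ is the number of spanning trees. In 2009, Bogdanowicz confirmed a conjecture of Boesch, Satyanarayana and Suffel \cite{BSS} on this number.

\begin{theorem}[\cite{Bog}]\label{bog_th}
The graph $\cL$ is $c_{n-1}$-minimal.
\end{theorem}

These results leave two problems open: to decide for which $(n,m)$ a uniformly minimal graph exists, and to find the $c_k$-minimal graphs for the intermediate values of $k$. We solve the first problem completely. For $f=\binom r2+t$ with $0\le t<r$, let
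\[
P(f)=r(r-1)^2+t(2r+t-1),
\]
which is the sum of squared degrees of $L(f)$.

\begin{theorem}\label{uniform_th}
Let $n\ge4$ and $n-1\le m\le\binom n2$, and put $e=m-n+1$ and $\bar e=\binom n2-m$. Then $\cG$ contains a uniformly minimal graph if and only if
\begin{equation}\label{criterion}
P(e)-P(\bar e)\ge 2(n-2)(e-\bar e).
\end{equation}
In this case, $\cL$ is the only uniformly minimal graph.
\end{theorem}

We solve the second problem apart from boundedly many values of $m-n$.

\begin{theorem}\label{main_th}
There is an absolute constant $C$ with the following property. If $3\le k\le n-2$, and $m-n\ge C$ or $n\ge Ck$, then every $c_k$-minimal graph in $\cG$ is isomorphic to $\cL$, $\cR$ or $\cS$.
\end{theorem}

None of the three graphs can be left out. We do not compute $C$, and we do not know whether the conclusion also holds when $m-n<C$ and $k>n/C$.

In Section \ref{sc_comp}, we show that the coefficient sequences of suitably related threshold graphs cross at most once, and we locate the crossing by evaluating the Laplacian polynomials at one point. This leads to Theorem \ref{uniform_th} in Section \ref{sc_L}. In Section \ref{sc_win}, we introduce the windows of a $c_k$-minimal graph, and in Section \ref{sc_main}, we use them to prove Theorem \ref{main_th}.

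\section{Preliminaries}

We first record the reduction to threshold graphs. It is known, and it rests on the transformation of Kelmans; see \cite{Kelmans,Csikvari,GZZ}. We include a short proof.

\begin{lemma}\label{threshold_lemma}
If $G\in\cG$ is not a threshold graph, then there is a threshold graph $H\in\cG$ with $c_{n-1}(H)\le c_{n-1}(G)$ and $c_k(H)<c_k(G)$ for $2\le k\le n-2$.
\end{lemma}
\begin{proof}
There are vertices $u,v$ such that $A=N(u)\setminus N[v]$ and $B=N(v)\setminus N[u]$ are both nonempty. We may take them at distance at most two, since if $G$ has a shortest path of length three, then its inner vertices will do. Replacing $vb$ with $ub$ for all $b\in B$ gives a graph $G'\in\cG$.

The number $c_k(G)$ counts the spanning trees of $K_1\lor G$ with exactly $k$ edges in $G$. Identifying $u$ with $v$ turns $K_1\lor G$ and $K_1\lor G'$ into the same multigraph. The spanning trees of either graph become those connected spanning unicyclic subgraphs whose cycle comes from a $u$--$v$ path. The two families can differ only when exactly one of the two cycle edges at the merged vertex leads to $B$. If the other one leads to a common neighbor $w$ of $u$ and $v$, then the subgraph counts for $G$ when this edge is $uw$, and for $G'$ when it is $vw$. These contributions cancel. If it leads to $A$, then the subgraph counts only for $G$. Hence $c_k(G')\le c_k(G)$.

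The last case does occur if $2\le k\le n-2$. Indeed, take $a\in A$, $b\in B$ and a spanning forest of $G$ with $k$ edges that has $ua$ and $vb$ in different components. Then join the new vertex to $a$, to $b$, and to one vertex of every other component. As $c_2$ strictly decreases, repeating the transformation eventually produces a threshold graph.
\end{proof}

For a graph $G$, let $\mu(G)$ be the nonincreasing list of its Laplacian eigenvalues with one zero omitted. Adding an isolated vertex appends $0$ to this list. Adding a dominating vertex increases every entry by one and adds an entry equal to the new order. The connected threshold graphs of order at least two are the graphs $K_1\lor D$ with $D$ a diagram, so their lists have entries in $[1,n]$.

Let $D$ be a diagram of order $N$ with degrees $d_1\ge\cdots\ge d_N$. By a theorem of Merris \cite{Merris}, $\mu(D)$ consists of integers, and exactly $d_t$ of them are at least $t$. Equivalently, if $D$ has $p$ nonempty rows, then $\mu(D)$ consists of the indices of the columns in which these rows end, together with the numbers of cells in the columns $p+2,\ldots,N$. For $y>0$, it follows that
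\begin{equation}\label{phi_eq}
\phi_y(D):=\sum_r\log\Bigl(1+\frac{\mu_r(D)}y\Bigr)=\sum_{(i,j)\in D}(w_i+w_j),\qquad w_i=\log\frac{y+i}{y+i-1}.
\end{equation}
The sequence $(w_i)$ is decreasing and convex, with $\frac1{y+i}\le w_i\le\frac1{y+i-1}$. In the same way,
\[
Z(D):=\sum_{(i,j)\in D}(i+j)=\frac12\sum_r\mu_r(D)^2+|D|=\frac12\sum_t d_t^2+2|D|.
\]
Thus Theorem \ref{ak_th} is a statement about the maximum of $Z$. We also use the elementary fact that the sum of squared degrees of a graph with $f$ edges is at most $f(f+1)$, with equality exactly when the edges form a star or a triangle. The next lemma is the bipartite version of Theorem \ref{ak_th}.

\begin{lemma}[{\cite[Theorem 1]{AK}}]\label{grid_lemma}
Among the sets of $s$ boxes of a square grid, the number of pairs sharing a row or a column is maximized by filling the columns one after another.
\end{lemma}

For a list $\mu$ of $\nu$ positive numbers, let $E_j(\mu)$ be its $j$-th elementary symmetric function, with $E_j=0$ unless $0\le j\le\nu$. Thus $c_k(G)=E_k(\mu(G))$. We also put
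\[
\Phi_x(\mu)=\prod_r(x+\mu_r),\qquad M(\mu,x)=\sum_r\frac{\mu_r}{x+\mu_r}.
\]
Newton's inequalities give $E_j^2>E_{j-1}E_{j+1}$ for $0\le j\le\nu$.

A \emph{leveling} replaces two unequal entries by two closer ones with the same sum. If it increases their product by $\delta$, and $\omega$ is the list of the other entries, then it increases $E_j$ by $\delta E_{j-2}(\omega)$. Hence it strictly increases $E_2,\ldots,E_\nu$ and $\Phi_x$. By concavity, it also increases $M(\cdot,x)$. Finally, the factor by which $E_j$ grows is nondecreasing in $j$. Indeed, if the two entries are $\alpha$ and $\beta$, then
\[
\frac{E_j(\mu)}{E_{j-2}(\omega)}=\frac{E_j(\omega)}{E_{j-2}(\omega)}+(\alpha+\beta)\frac{E_{j-1}(\omega)}{E_{j-2}(\omega)}+\alpha\beta
\]
is nonincreasing in $j\ge2$. Our last preliminary result is a form of Darroch's rule \cite{Darroch}.

\begin{lemma}\label{darroch_lemma}
Let $\omega$ be a list of $\nu$ positive numbers and let $\rho_j=E_j(\omega)/E_{j-1}(\omega)$. Then $j-1\le M(\omega,\rho_j)\le j$ for $1\le j\le\nu$.
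\end{lemma}
\begin{proof}
Let $\xi_r$ be the value of $E_j/E_{j-1}$ on the list with $\omega_r$ deleted. Newton's inequalities give $\rho_{j+1}\le\xi_r\le\rho_j$, while Euler's identity for $E_j$ reads $j=\sum_r\omega_r/(\xi_r+\omega_r)$. Hence $M(\omega,\rho_j)\le j\le M(\omega,\rho_{j+1})$, and the claim follows.
\end{proof}

\section{Comparison of spectra}\label{sc_comp}

For distinct diagrams of the same order and size, we write $D\prec D'$ if
\[
i<i'<j'<j\qquad\text{for all }(i,j)\in D'\setminus D\text{ and }(i',j')\in D\setminus D'.
\]
Two such cells are never comparable coordinatewise, so it suffices to check that $i\le i'$ or $j'\le j$. In particular, $L\prec D$ for every $D\ne L$, and $D\prec Q$ for every $D\ne Q$.

For lists of the same length and sum, we write $\mu\prec\mu'$ if there are numbers $a\le b$ such that every index $r$ with $\mu_r\neq\mu'_r$ has one of the types
\[
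\text{\emph{low}: }\mu_r<\mu'_r\le a,\qquad
\text{\emph{middle}: }a\le\mu'_r<\mu_r\le b,\qquad
\text{\emph{high}: }b\le\mu_r<\mu'_r,
\]
and all three types occur. This relation is preserved if we add a constant to all the entries, or append the same entries to both lists.

\begin{lemma}\label{order_lemma}
If $D\prec D'$, then $\mu(D)\prec\mu(D')$.
\end{lemma}
\begin{proof}
Let $a+1$ and $b$ be the smallest and the largest vertex occurring in a cell of $D\setminus D'$. The degrees satisfy $d'_t\ge d_t$ for $t\le a$, $d'_t\le d_t$ for $a<t\le b$, and $d'_t\ge d_t$ for $t>b$, with a strict inequality somewhere in each range. The claim follows because $\mu_r\ge t$ is equivalent to $d_t\ge r$.
\end{proof}

For the rest of the section, let $\mu\prec\mu'$ be lists of $\nu$ positive numbers. We connect them by changing three entries at a time, as is done in the study of higher order majorization; see, e.g., \cite{Brady}.

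\begin{lemma}\label{path_lemma}
Let $\Theta$ be either $E_k$ with $2\le k<\nu$, or $\Phi_x$ with $x>0$. There is a finite nonempty sequence of steps from $\mu$ to a positive list $\tilde\mu$ with the following properties.
\begin{enumerate}[label=\textbf{(\roman*)}]
\item Each step changes three entries and preserves $\Theta$. If $\omega$ is the list of the other entries, then for some $\Delta>0$ and all $j$, the step changes $E_j$ by
\begin{equation}\label{step_eq}
\Delta\bigl(E_{j-3}(\omega)-\eta E_{j-2}(\omega)\bigr),
\end{equation}
where $\eta=E_{k-3}(\omega)/E_{k-2}(\omega)$ if $\Theta=E_k$, and $\eta=1/x$ if $\Theta=\Phi_x$.
\item If $\Theta(\mu)\le\Theta(\mu')$, then $\mu'$ arises from $\tilde\mu$ by levelings, possibly none. If $\Theta(\mu)\ge\Theta(\mu')$, then $\tilde\mu$ arises from $\mu'$ in this way.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a low entry $\alpha$, a middle entry $\beta$ and a high entry $\gamma$. Let $s_0$, $u_0$ and $t_0$ be their respective distances from the corresponding entries of $\mu'$. Consider
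\[
(\alpha',\beta',\gamma')=(\alpha+s,\ \beta-s-t,\ \gamma+t),\qquad 0\le s\le s_0,\quad 0\le t\le t_0,\quad s+t\le u_0.
\]
The points $(s,t)$ at which some entry reaches its target form a path from $(\min\{s_0,u_0\},0)$ to $(0,\min\{t_0,u_0\})$. The first endpoint is a leveling, and the second is the reverse of one. Hence $\Theta$ is unchanged at some point of this path with $s,t>0$. We take this point as our step.

Write $(z+\alpha')(z+\beta')(z+\gamma')-(z+\alpha)(z+\beta)(z+\gamma)=\Delta_2z+\Delta$. Then $E_j$ changes by $\Delta_2E_{j-2}(\omega)+\Delta E_{j-3}(\omega)$, and the invariance of $\Theta$ means that $\Delta_2=-\eta\Delta$. Putting $z=-\alpha$ gives
\[
\Delta(1+\eta\alpha)=(\alpha'-\alpha)(\beta'-\alpha)(\gamma'-\alpha)>0,
\]
which proves (i). The entries that have not reached their targets keep their types, so we can repeat the step until some type disappears. At that point, one of $\tilde\mu$ and $\mu'$ arises from the other by levelings. Since levelings strictly increase $\Theta$, we get (ii).
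\end{proof}

\begin{proposition}\label{cross_prop}
The following statements hold.
\begin{enumerate}[label=\textbf{(\roman*)}]
\item If $2\le k<\nu$ and $E_k(\mu)\le E_k(\mu')$, then $E_j(\mu)<E_j(\mu')$ for $k<j\le\nu$.
\item If $D\prec D'$ and $\phi_y(D)\le\phi_y(D')$, then $\phi_z(D)<\phi_z(D')$ for $0<z<y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{path_lemma} with $\Theta=E_k$. For $j=k+1$, the quantity \eqref{step_eq} is positive by Newton's inequalities. Thus $E_{k+1}(\mu)<E_{k+1}(\tilde\mu)\le E_{k+1}(\mu')$, and (i) follows by induction.

By (i), the numbers $\delta_j=E_j(\mu')-E_j(\mu)$ are not all zero, and there is an $r$ such that $\delta_j\le0$ for $j\le r$ and $\delta_j\ge0$ for $j>r$. So $\Phi_x(\mu')-\Phi_x(\mu)$ has the sign of $\sum_j\delta_jx^{r+1/2-j}$, which is strictly decreasing in $x>0$. To get (ii), apply this to $\mu(D)$ and $\mu(D')$ with all the entries increased by $z/2$.
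\end{proof}

\begin{proposition}\label{transfer_prop}
Let $3\le k<\nu$ and $x>0$.
\begin{enumerate}[label=\textbf{(\roman*)}]
\item If $\Phi_x(\mu')\le\Phi_x(\mu)$ and $M(\mu,x)\ge k+1$, then $E_k(\mu')<E_k(\mu)$.
\item If $\Phi_x(\mu)\le\Phi_x(\mu')$ and $M(\mu',x)\le k-3$, then $E_k(\mu)<E_k(\mu')$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{path_lemma} with $\Theta=\Phi_x$. A step changes the polynomial $z\mapsto\Phi_z$ by $\Delta(1-z/x)\Phi_z(\omega)$, so it decreases the derivative at $x$. Since $M(\cdot,x)=\nu-x\frac{d}{dx}\log\Phi_x$, every step increases $M(\cdot,x)$. By \eqref{step_eq}, the change in $E_k$ has the sign of $x-\rho$, where $\rho=E_{k-2}(\omega)/E_{k-3}(\omega)$.

In case (i), we have $M(\omega,x)>M(\mu,x)-3\ge k-2$ at every step, so $x<\rho$ by Lemma \ref{darroch_lemma}. Hence $E_k(\mu)>E_k(\tilde\mu)\ge E_k(\mu')$. In case (ii), we have $M(\omega,x)<M(\tilde\mu,x)\le M(\mu',x)\le k-3$ at every step, so $x>\rho$. Hence $E_k(\mu)<E_k(\tilde\mu)\le E_k(\mu')$.
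\end{proof}

\section{Extremality of graph $\cL$}\label{sc_L}

From now on, let
\[
\psi(v)=\log(1+v)-\frac v{1+v}=v^2\int_0^1\frac{t\,dt}{(1+vt)^2}\qquad(v>0).
\]
This function is positive, increasing and unbounded, while $\psi(v)/v^2$ is decreasing.

\begin{lemma}\label{clique_lemma}
Let $y\ge1$ be fixed. If $f$ is sufficiently large, then $\phi_y(L(f))<\phi_y(D)$ for every other diagram $D$ of size $f$. For $y=1$, this holds for every $f$.
\end{lemma}
\begin{proof}
Let $f\ge1$ and let $D$ minimize $\phi_y$ among the diagrams of size $f$ and arbitrary order. Let $D$ have $p$ nonempty rows, and let its last nonempty column be column $q$, with $h\le p$ cells.

Suppose that $f\le\binom{q-1}2$. Then we can delete column $q$ and add $h$ cells to the earlier columns so as to get a diagram. Every new cell $(i,j)$ has $i\ge h+1$ and $j\ge p+2$. By \eqref{phi_eq}, the change in $\phi_y$ is less than
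\begin{equation}\label{column_eq}
h(w_{h+1}+w_{p+2})-\log(1+h/y).
\end{equation}
For $y=1$, this is at most $h\log\frac{h+3}{h+1}-\log(h+1)\le0$. The last inequality is checked directly for $h\le6$, and for $h\ge7$ it follows from $2<\log8$. For general $y$, we have
\[
(q-1)w_1\le\phi_y(D)\le\phi_y(L(f))=O(\sqrt f\log f),
\]
so $p\ge f/q\to\infty$ as $f\to\infty$. The quantity \eqref{column_eq} is at most $h/p-\psi(h/y)$, which is negative for all $1\le h\le p$ once $p$ is large. In both cases, we contradict the choice of $D$.

Therefore, $f>\binom{q-1}2$. The edges missing from $L(f)$ on $q$ vertices form a star, so passing to complements shows that $Z(L(f))\ge Z(D)$. If $D\ne L(f)$, then Proposition \ref{cross_prop}(i) gives $c_j(K_1\lor L(f))\le c_j(K_1\lor D)$ for all $j$, strictly for $3\le j\le q$. Evaluating $\Phi_{y-1}$ yields $\phi_y(L(f))<\phi_y(D)$, a contradiction.
\end{proof}

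Since $c_{n-1}(K_1\lor D)=n\exp\phi_1(D)$, the case $y=1$ gives Theorem \ref{bog_th}, together with uniqueness among threshold graphs.

\begin{proof}[Proof of Theorem \ref{uniform_th}]
A uniformly minimal graph is $c_2$-minimal, so it is a threshold graph. It is also $c_{n-1}$-minimal, so it is $\cL$ by Lemma \ref{clique_lemma}. Conversely, suppose that $\cL$ is $c_2$-minimal. Since $L(e)\prec D$ for every other diagram $D$ of order $n-1$ and size $e$, Proposition \ref{cross_prop}(i) and Lemma \ref{threshold_lemma} show that $\cL$ is uniformly minimal.

By Lemma \ref{threshold_lemma} and Theorem \ref{ak_th}(i), $\cL$ is $c_2$-minimal if and only if $P(e)$ is at least the sum of squared degrees of $Q(n-1,e)$. The latter graph is isomorphic to the complement of $L(\bar e)$, so this sum equals
\[
(n-1)(n-2)^2-4\bar e(n-2)+P(\bar e)=P(\bar e)+2(n-2)(e-\bar e).\qedhere
\]
\end{proof}

The comparison in \eqref{criterion} is the one analyzed in \cite{AFNW}. By the results there, a uniformly minimal graph exists if $e\le3$ or $e>n(n-1)/4$, and does not exist if $4\le e<(n-1)(n-4)/4$.

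\section{Windows}\label{sc_win}

In this section and the next, we suppose that Theorem \ref{main_th} is false. Then there is a sequence of $c_k$-minimal graphs $G\in\cG$ with $3\le k\le n-2$, none isomorphic to $\cL$, $\cR$ or $\cS$, along which $m-n\to\infty$ or $n/k\to\infty$. All asymptotic notation refers to this sequence. We freely pass to subsequences and discard finitely many terms. In particular, we assume that $k$ is constant or $k\to\infty$.

By Lemma \ref{threshold_lemma}, $G$ is a diagram. In a diagram of order $N\ge2$, either vertex $1$ is dominating or vertex $N$ is isolated. Deleting this vertex and renumbering gives another diagram. The diagrams obtained from $G$ by one or more such deletions are called the \emph{windows} of $G$. The \emph{shift} $\sigma\ge1$ of a window $D$ is the number of dominating vertices deleted to reach it.

The list $\mu(G)$ consists of the entries of $\mu(D)$ increased by $\sigma$, and some further entries. Replacing $D$ by any diagram of the same order and size produces a graph from $\cG$ and leaves these further entries unchanged.

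\begin{lemma}\label{window_lemma}
There is a number $x=x(G)\to\infty$, with $m=O(x)$ if $k$ is constant, such that every window $D$ has the following properties, where $y=x+\sigma$.
\begin{enumerate}[label=\textbf{(W\arabic*)}, leftmargin=*]
\item If $D'\prec D$, then $Z(D')<Z(D)$.
\item If $D\prec D'$, then $\phi_z(D)<\phi_z(D')$ for $0<z\le y$.
\item If $D'\prec D$ and $\phi_z(D')\le\phi_z(D)$, then $z\le(1+o(1))y$, provided $k\to\infty$ or $z=o(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M(t)=M(\mu(G),t)$. We will define $x$ by $M(x)=k+1$. Note that
\begin{equation}\label{M_eq}
M(t)\ge\max\Bigl\{\frac{n-1}{t+1},\ \frac{2m}{t+n}\Bigr\}.
\end{equation}
If $k$ is constant, then $x$ exists, and \eqref{M_eq} gives first $n=O(x)$ and then $m=O(x)$.

Now let $k\to\infty$, and define $\bar x$ by $M(\bar x)=k-3$. We claim that $\bar x\to\infty$. If $n/k\to\infty$, this follows from \eqref{M_eq}. If $m-n\to\infty$, then for each fixed $t>0$, Lemma \ref{clique_lemma} eventually gives $\Phi_t(\mu(\cL))<\Phi_t(\mu(G))$. Proposition \ref{transfer_prop}(ii) then forces $M(t)>k-3$, which proves the claim.

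For fixed $\theta\in(0,1)$, we have
\[
M(\theta\bar x)-M(\bar x)\ge(1-\theta)\sum_r\frac{\bar x\mu_r(G)}{(\bar x+\mu_r(G))^2}.
\]
The sum is at least $(k-3)\bar x/(\bar x+n)$, which tends to infinity if $n/\bar x$ is bounded. If $n/\bar x\to\infty$, then the sum is at least $\frac{n-1}4\min\{1/\bar x,\bar x/n\}$, which again tends to infinity. Hence $x$ exists and $x/\bar x\to1$.

Since $G$ is $c_k$-minimal and $k\ge3$, (W1) follows from Proposition \ref{cross_prop}(i). Property (W2) follows from Propositions \ref{transfer_prop}(i) and \ref{cross_prop}(ii). In (W3), Proposition \ref{transfer_prop}(ii) gives $z<\bar x+\sigma$ if $k\to\infty$, while $z=o(m)=o(y)$ if $k$ is constant.
\end{proof}

We keep the notation $y=x+\sigma$ for the window under discussion. A diagram is \emph{standard} if it equals the diagram $L$, $R$ or $S$ of its order and size.

\begin{lemma}\label{bounded_lemma}
A window equal to $Q$ is equal to $S$. A window $D$ of bounded size is standard and satisfies $Z(D)\ge Z(Q)$.
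\end{lemma}
\begin{proof}
If $S\ne Q$, then $S\prec Q$ and $Z(S)=Z(Q)$, so the first claim follows from (W1). For diagrams of bounded size,
\[
\phi_y(D)=2|D|y^{-1}-(Z(D)-|D|)y^{-2}+O(y^{-3}).
\]
As $y\to\infty$, (W2) gives $Z(D)\ge Z(Q)$. If $D\ne L$, then (W1) also gives $Z(D)>Z(L)$, and Theorem \ref{ak_th} shows that $D\in\{Q,R,S\}$.
\end{proof}

For $1\le p<q$, let $B(p,q)$ be the set of all the cells $(i,j)$ with $i\le p$ and $j\le q$.

\begin{lemma}\label{block_lemma}
Let $D\ne L$ be a window with $|D|\to\infty$. Suppose that $D$ consists of $B(p,q)$ and at most $p+2$ further cells, none beyond column $q+1$. Then $\ell=q-p$ satisfies
\[
\ell\ge2.4p,\qquad p\le(\tfrac14+o(1))y,\qquad p\ell\le3.3y^2.
\]
\end{lemma}
\begin{proof}
We have $q\to\infty$ and $2|D|=(1+o(1))K^2$, where $K^2=p^2+2p\ell=q^2-\ell^2$. By (W1) and Theorem \ref{ak_th}(i), $|D|\le(q+1)(q+2)/4$. Hence $\ell/q\ge1/\sqrt2-o(1)$, which gives $\ell\ge2.4p$ and $K\ge2p$.

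Let $z=\max\{0.39K,4p\}$. Since $\phi_z(D)\ge\phi_z(B(p,q))$, the spectra of $B(p,q)$ and $L$ give $\phi_z(D)-\phi_z(L)\ge F-o(K)$, where
\[
F=p\log(1+q/z)+\ell\log(1+p/z)-K\log(1+K/z).
\]
It suffices to bound $F/K$ below by a positive constant. Indeed, (W3) then yields $z\le(1+o(1))y$, and both remaining claims follow because $p\ell\le K^2/2$. The ratio $F/K$ is invariant under scaling.

If $z=0.39K$, scale so that $K=1$. Then $p<0.1$, $q>5$ and $\ell=(1-p^2)/(2p)$. Using $\log(1+v)\ge v-v^2/2$, we get
\[
F\ge2p+\frac1{2z}-\frac{p^2}{2z}-\frac p{4z^2}-\log\Bigl(1+\frac1z\Bigr)\ge\frac1{2z}-\log\Bigl(1+\frac1z\Bigr)>0.01.
\]
If $z=4p$, scale so that $p=1$. Then $2\le K\le11$ and
\[
F=F(K)=\log\frac{K^2+9}8+\frac{K^2-1}2\log\frac54-K\log\Bigl(1+\frac K4\Bigr).
\]
We have $F(2)>0.009$. With $t=K-3$, the inequalities $\log\frac54>\frac29$ and $\log(1+v)\le\frac{v(6+v)}{6+4v}$ give
\begin{align*}
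\frac{F'(K)}K&\ge\frac2{K^2+9}+\frac29-\frac{K+24}{16(K+6)}-\frac1{K+4}\\
&=\frac{23t^4+200t^3+93t^2-162t+486}{144(K^2+9)(K+4)(K+6)}.
\end{align*}
This is positive, since $t\ge-1$ and $93t^2-162t+486>400$. Hence $F>0.009$.
\end{proof}

\section{Extremality of graphs $\cL$, $\cR$ and $\cS$}\label{sc_main}

We now show that a window is standard whenever the next smaller window is. The first three lemmas deal with the addition of an isolated vertex.

\begin{lemma}\label{rows_lemma}
A window of the form $D=R_p(f)$ with $f\to\infty$ is standard.
\end{lemma}
\begin{proof}
Suppose not. Then $D\ne L$, so row $p$ is nonempty; let it end in column $q=p+\ell$. Also $D\ne R$, so $p\ge2$ and $D'=R_{p-1}(f)$ fits on the vertex set of $D$. We have $D\prec D'$, and Lemma \ref{block_lemma} applies to $D$.

The diagram $D'$ arises by replacing row $p$ with $\ell$ cells beyond column $q$, whose rows $i$ run cyclically through $1,\ldots,p-1$. Over these cells, $\sum(p-i)\le p\ell/2+p^2/8$. Put $\tau=p/y$ and $v=\ell/(y+p)$. Since
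\[
w_i-w_p\le\frac{p-i}{y(y+p-1)}\qquad\text{and}\qquad\sum_{j=p+1}^q(w_j-w_{q+1})\ge\psi(v),
\]
we obtain $\phi_y(D')-\phi_y(D)\le(1+o(1))\Gamma-\psi(v)$, where
\[
\Gamma=\frac{\tau v}2+\frac{\tau^2}{8(1+\tau)}=v^2\,\frac{(1+\tau)p}{2\ell}\Bigl(1+\frac p{4\ell}\Bigr).
\]
We now use Lemma \ref{block_lemma} in three ranges.
\begin{itemize}
\item If $v\le\frac12$, then $\Gamma\le0.288v^2$, while $\psi(v)\ge4\psi(\frac12)v^2>0.2885v^2$.
\item If $\frac12\le v\le14$, then $\Gamma\le v/8+0.007$. On this interval, $\psi(v)-v/8$ first increases and then decreases, and it exceeds $0.009$ at both endpoints.
\item If $v\ge14$, then $\Gamma\le1.66$ because $\tau v\le3.3$, while $\psi(v)>1.77$.
\end{itemize}
In each case, $\phi_y(D')<\phi_y(D)$, contrary to (W2).
\end{proof}

\begin{lemma}\label{hook_lemma}
Let $a\ge1$, $t\ge a+1$ and $r=a+1+t$, and suppose that $q-r\ge a+1$. Then no window of order $q+1$ consists of $B(a,q)$ and $t$ cells in row $a+1$.
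\end{lemma}
\begin{proof}
For $j\in\{-1,0,1\}$, let $D_j$ be the diagram of order $q+1$ that consists of $B(a,q+j)$ and $t-aj$ cells in row $a+1$. These diagrams have the same size. Suppose that $D_0$ is a window with shift $\sigma$, and let $G_j$ arise from $G$ by replacing it with $D_j$. Define the following polynomials in $z$:
\begin{gather*}
A_0=(1+\sigma z)(1+(\sigma+a+1)z)^a,\qquad A_1=(1+(\sigma+a)z)^{a+1},\\
T_j=(1+(\sigma+q+j)z)^a\,(1+(\sigma+r-aj)z).
\end{gather*}
Reading off the spectra, we find that $\sum_ic_i(G_j)z^i$ equals $A_0^2T_{-1}W$, $A_0A_1T_0W$ and $A_1^2T_1W$ for $j=-1,0,1$, respectively. Here $W$ is a product of factors $1+\omega z$ with $\omega>0$. Put $\Delta_j=A_1T_j-A_0T_{j-1}$. The minimality of $G$ gives
\begin{equation}\label{hook_eq}
[z^k]\,\Delta_0A_0W\le0\le[z^k]\,\Delta_1A_1W.
\end{equation}

The lists corresponding to $A_0T_{-1}$ and $A_1T_0$ are related by $\prec$, with thresholds $\sigma+a$ and $\sigma+q-1$. By Proposition \ref{cross_prop}(i), the coefficients of $\Delta_0$ are nonpositive up to some degree and nonnegative afterwards. Moreover, the list of $A_1W$ arises from that of $A_0W$ by levelings, so the ratio $[z^i]A_1W\,/\,[z^i]A_0W$ is nondecreasing in $i$. Thus, when we pass from $[z^k]\Delta_0A_0W$ to $[z^k]\Delta_0A_1W$, each negative term of the convolution is multiplied by at least as much as each positive term. It follows that $[z^k]\Delta_0A_1W\le0$.

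Next, treating $j\in[-1,1]$ as a real variable, we have
\[
\frac{\partial T_j}{\partial j}=-a\bigl(q-r+(a+1)j\bigr)z^2(1+(\sigma+q+j)z)^{a-1}.
\]
So the coefficients of $T_j$ are nonincreasing and concave in $j$, and strictly concave in degrees $2,\ldots,a+1$. Since $A_1-A_0$ has nonnegative coefficients, the identity
\[
\Delta_1-\Delta_0=(A_1-A_0)(T_0-T_{-1})+A_1(T_1-2T_0+T_{-1})
\]
yields $[z^k]\Delta_1A_1W<[z^k]\Delta_0A_1W\le0$, contrary to \eqref{hook_eq}.
\end{proof}

\begin{lemma}\label{isolated_lemma}
Let $D$ be a window of order $q+1$ with the same cells as $S(q,f)$, where $f\to\infty$. Then $D$ is standard.
\end{lemma}
\begin{proof}
Suppose not. Let the last nonempty row of $Q(q,f)$ be row $a+1$, and let it have $t$ cells. Then $a\ge1$, since otherwise $D=S(q+1,f)$.

Suppose first that $t=3$ or $t\le a$. Lemma \ref{block_lemma} with $p=a$ gives $q,y\ge3(a+3)$, because both $q$ and $y$ tend to infinity. Hence
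\begin{equation}\label{short_eq}
w_1+w_{q+1}\le\frac1y+\frac1{y+3(a+3)}\le\frac2{y+a+3}\le2w_{a+3}.
\end{equation}
If $t=3$, replace the cell $(a+2,a+3)$ with $(1,q+1)$. Otherwise, replace $(a+1,a+1+i)$ with $(i,q+1)$ for all $1\le i\le t$, and note that $w_i-w_{a+1+i}\le w_1-w_{a+2}$. By \eqref{short_eq}, neither operation increases $\phi_y$, contrary to (W2).

Thus $t\ge a+1$, and $D$ arises from $B(a+1,q)$ by deleting the last $b=q-a-1-t$ cells of row $a+1$. Lemma \ref{hook_lemma} gives $b\le a$. Deleting the last $b$ cells of column $q$ instead produces $R_{a+1}(f)$, which has the same value of $Z$. If it differs from $D$, then $R_{a+1}(f)\prec D$, contrary to (W1). If it equals $D$, then Lemma \ref{rows_lemma} applies.
\end{proof}

The next two lemmas deal with the addition of a dominating vertex.

\begin{lemma}\label{cone_L_lemma}
A window $D=K_1\lor L(f)$ with $f\ge4$ and order $N\to\infty$ is standard.
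\end{lemma}
\begin{proof}
Suppose not. We have $f\to\infty$, since otherwise $Q(N-1,f)$ is a star with $Z(Q(N-1,f))>Z(L(f))$, contrary to Lemma \ref{bounded_lemma}. Let $L(f)$ have $h=(1+o(1))\sqrt{2f}$ nonisolated vertices. Then $D$ consists of $L(f+h)$ and the $J=N-h-1$ pendant cells $(1,h+2),\ldots,(1,N)$.

We claim that $J\ge h$. On the pendant cells, $i+j-h-2$ takes the values $1,\ldots,J$. If column $h+1$ has $t$ cells, then on the $h-1$ cells that follow $L(f+h)$ in the column order, it takes the distinct positive values $t,\ldots,h-1,1,\ldots,t-1$. So $J<h$ would imply $Z(L(|D|))\ge Z(D)$, contrary to (W1).

Put $u=J/h\ge1$, choose $v$ and $\kappa$ from the table below, and let $z=h/v$. The last three columns are used at the end of the proof.
\begin{center}
\begin{tabular}{cccccc}
\toprule
range of $u$ & $v$ & $\kappa$ & $\chi=(\kappa+\kappa^{-1})/2$ & $\Lambda$ & $\log(1+v)$\\
\midrule
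$[1,2)$ & $1/2$ & $2/7$ & $53/28$ & $<0.4049$ & $>0.4054$\\
$[2,6)$ & $1$ & $2/11$ & $125/44$ & $<0.6889$ & $>0.6931$\\
$[6,\infty)$ & $8/5$ & $1/12$ & $145/24$ & $<0.9431$ & $>0.9555$\\
\bottomrule
\end{tabular}
\end{center}

The diagram $D'=R_h(|D|)\prec D$ arises by replacing the pendant cells with $J$ cells beyond column $h$, whose rows run cyclically through $1,\ldots,h$. For the weights of $\phi_z$, a sum of $w_i$ over $s\le h$ distinct indices is at most
\[
\log\Bigl(1+\frac shv\Bigr)\le\frac sh\log(1+v)+\frac18\log^2(1+v),
\]
by Hoeffding's lemma \cite{Hoeffding} for a Bernoulli variable with mean $s/h$. Since also $w_{h+1}\le1/(z+h)$, we get $\phi_z(D)-\phi_z(D')\ge H(u)-o(u)$, where
\[
H(u)=u\Bigl(v-\log(1+v)-\frac v{1+v}\Bigr)+\log\Bigl(1+\frac{uv}{1+v}\Bigr)-\frac18\log^2(1+v).
\]
This function is concave. In the first range, $H(1)>0.028$ and $H(2)>0.012$. In the second, $H(2)>0.24$ and $H(6)>0.16$. In the third, the first term exceeds $0.029u$ and the other two have a positive sum. Hence $H(u)\ge u/200$ throughout, and (W3) gives $z\le(1+o(1))y$.

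Now consider the next window, $L(f)$, which has order $(1+u)h$. For $p=\lfloor\kappa h\rfloor$, the diagram $R_p(f)$ has $(\chi+o(1))h$ nonisolated vertices. It therefore fits on the vertex set of this window, and $L(f)\prec R_p(f)$. Furthermore,
\[
\frac{\phi_z(R_p(f))}h\to\Lambda:=\kappa\log(1+\chi v)+(\chi-\kappa)\log(1+\kappa v),\qquad\frac{\phi_z(L(f))}h\to\log(1+v).
\]
The table shows that $\Lambda<\log(1+v)$. By continuity in $v$, we have $\phi_{\theta z}(R_p(f))<\phi_{\theta z}(L(f))$ for some fixed $\theta<1$. Since $\theta z\le y$, this contradicts (W2).
\end{proof}

\begin{lemma}\label{cone_R_lemma}
Let $D=K_1\lor R(N-1,f)$ be a window, where $R(N-1,f)\ne L(f)$ has $h\ge2$ nonempty rows. Then $D$ is standard.
\end{lemma}
\begin{proof}
Suppose not, and write $Q=Q(N,|D|)$ and $R=R(N,|D|)$. By the minimality of $h$, the number $s=|B(h+1,N)|-|D|$ is at most $N-h-2$. For a partition $\pi$ of $s$ into at most $h+1$ parts, let $D_\pi$ arise from $B(h+1,N)$ by deleting the last $\pi_i$ cells of row $h+2-i$, for each $i$. If $\pi^*$ is the conjugate partition, then $\mu(D_\pi)$ consists of the \emph{large} entries $N-\pi_i$ with $1\le i\le h+1$, and the \emph{small} entries $h+1-\pi^*_j$ with $1\le j\le N-h-2$. Put
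\[
U(\pi)=\sum_j\binom{\pi_j^*}2,\qquad V(\pi)=\sum_i\binom{\pi_i}2.
\]
Up to additive constants, $E_2$ equals $-U(\pi)$ on the small entries and $-V(\pi)$ on the large entries, while $Z(D_\pi)$ equals $U(\pi)+V(\pi)$.

We have $Q=D_{(s)}$, $D=D_\lambda$ and $R=D_{\bar\lambda}$, where $\lambda$ and $\bar\lambda$ split $s$ as evenly as possible into $h$ and $h+1$ parts, respectively. Since $D\ne R$, we have $s>h$ and $R\prec D\prec Q$. Passing from $R$ to $D$, or from $D$ to $Q$, amounts to levelings of the small entries and reverse levelings of the large ones. Let
\begin{align*}
U_1&=U(\lambda)=\sum_{i<j}\lambda_j,& V_1&=\binom s2-V(\lambda)=\sum_{i<j}\lambda_i\lambda_j,\\
U_2&=U(\bar\lambda)-U(\lambda),& V_2&=V(\lambda)-V(\bar\lambda).
\end{align*}
We first show that
\begin{equation}\label{slope_eq}
\frac{V_1}{U_1}\ge\lambda_h\ge h+1\qquad\text{and}\qquad\frac{V_1}{U_1}\ge2\,\frac{V_2}{U_2}.
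\end{equation}
If $\lambda_1\le h+1$, then Lemma \ref{grid_lemma} gives $Z(R)\ge Z(D)$, contrary to (W1). So $\lambda_h\ge\lambda_1-1\ge h+1$, and the first part of \eqref{slope_eq} follows. The Young diagram of $\bar\lambda$ arises from that of $\lambda$ by moving $b=\lfloor s/(h+1)\rfloor\ge h$ boxes to row $h+1$. These boxes are taken cyclically from the rows $1,\ldots,h$, and a box from row $i$ contributes $h+1-i$ to $U_2$. Therefore,
\[
V_2\le b\Bigl(\lambda_1-\frac{b+1}2\Bigr),\qquad U_2\ge\begin{cases}4b/3,&h=2,\\7b/4,&h\ge3.\end{cases}
\]
If $h=2$, then $b+1\ge(s+1)/3\ge2\lambda_1/3$, so $V_2/U_2\le\lambda_1/2=V_1/(2U_1)$. If $h\ge3$, then $b+1\ge3\lambda_h/4$ and $\lambda_1\le5\lambda_h/4$, so $V_2/U_2\le\lambda_h/2$. This proves \eqref{slope_eq}.

If a list $\alpha'$ arises from $\alpha$ by levelings, then for every smooth function $g$,
\[
\sum_rg(\alpha'_r)-\sum_rg(\alpha_r)=-\int g''(t)\,\zeta(t)\,dt,\qquad\zeta(t)=\sum_r(\alpha_r-t)_+-\sum_r(\alpha'_r-t)_+.
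\]
The function $\zeta$ is nonnegative and supported between the extreme entries of $\alpha$, and its integral is $E_2(\alpha')-E_2(\alpha)$. Consider the large entries of $Q$ and $D$. Taking $g(t)=(N-t)^2$ and $g(t)=(N-t)^3$ shows that the barycenter of $\zeta$ is
\[
N-\frac{s^3-\sum\lambda_i^3}{3(s^2-\sum\lambda_i^2)}\le N-\frac sh=:d.
\]
Indeed, the fraction equals $s/2$ if $h=2$, and it is always at least $s/3$. By (W2) and Jensen's inequality,
\begin{equation}\label{up_eq}
0<\phi_y(Q)-\phi_y(D)\le\frac{U_1}{y^2}-\frac{V_1}{(y+d)^2}.
\end{equation}

Suppose that $k\to\infty$. We have $h\le(\frac14+o(1))y$. This is clear if $h$ is bounded, and otherwise it follows from Lemma \ref{block_lemma} for the window $R(N-1,f)$. The large entries of $D$ are at least $d-1$, and all small entries are at most $h+1$. So for $z=1.01y$, \eqref{slope_eq} and \eqref{up_eq} give
\[
\phi_z(R)-\phi_z(D)\le\frac{V_2}{(z+d-1)^2}-\frac{U_2}{(z+h+1)^2}\le\frac{V_2}{(y+d)^2}-\frac{U_2}{2y^2}<0,
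\]
contrary to (W3).

Finally, suppose that $k$ is constant, so that $n\le m+1=O(y)$. From \eqref{slope_eq} and \eqref{up_eq}, we get $3\le h+1\le\lambda_h<(1+n/y)^2$. Hence $h$ and $s$ are bounded, and $m=O(y)=O(n)$. Let $X$ (resp.\ $Y$) be the value of $E_{k-2}$ on $\mu(G)$ with two of the shifted small (resp.\ large) entries of $D$ deleted. Then $X,Y\ge\binom{n-3}{k-2}$, whereas changing boundedly many entries by bounded amounts changes $E_{k-2}$ by $O(n^{k-3})$. Following the levelings one at a time, we see that replacing $D$ with $Q$ or with $R$ changes $c_k(G)$ by
\[
(1+o(1))U_1X-(1+o(1))V_1Y\qquad\text{or}\qquad(1+o(1))V_2Y-(1+o(1))U_2X,
\]
respectively. Both changes are nonnegative, so $V_1/U_1\le(1+o(1))V_2/U_2$. This contradicts \eqref{slope_eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_th}]
In our sequence of counterexamples, the window of order $n-1$ is not standard, while the window of order one is. Let $D$ be the nonstandard window of least order $N$, and let $\hat D$ be the next smaller window. By Lemma \ref{bounded_lemma}, $|D|\to\infty$, and hence $N\to\infty$.

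Suppose that $D$ arises from $\hat D$ by adding an isolated vertex. If $\hat D=L$, then $D=L$. If $\hat D=R$ or $\hat D=S$, then $D$ is standard by Lemma \ref{rows_lemma} or Lemma \ref{isolated_lemma}, respectively.

Now suppose that $D=K_1\lor\hat D$. If $\hat D=S$, then $D$ equals $S$ or $Q$, so it is standard by Lemma \ref{bounded_lemma}. If $\hat D=L\ne S$, then $|\hat D|\ge4$ and Lemma \ref{cone_L_lemma} applies. In the remaining case, $\hat D=R$ differs from $L$ and $S$, and hence from $Q$ by Lemma \ref{bounded_lemma}. It thus has at least two nonempty rows, and Lemma \ref{cone_R_lemma} applies. In every case, $D$ is standard, which is a contradiction.
\end{proof}

We close by checking that each of the three graphs is needed.

\begin{proposition}
For all sufficiently large $n$, the unique $c_3$-minimal graph is $\cS$ if $m=2n-2$, $\cR$ if $m=3n-8$, and $\cL$ if $m=\binom n2-4$. In each case, it differs from the other two graphs.
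\end{proposition}
\begin{proof}
We have $6c_3=(2m)^3-6m\sum\mu_r^2+2\sum\mu_r^3$. For $m=2n-2$, the ratio $6c_3/n^3$ tends to $54$, $48.5$ and $44$ on $\cL$, $\cR$ and $\cS$, respectively. For $m=3n-8$, it tends to $200$ on $\cL$ and to $168$ on $\cR$. Here $R\prec S$ and $Z(R)=Z(S)$, so Proposition \ref{cross_prop}(i) gives $c_3(\cR)<c_3(\cS)$. Both cases now follow from Theorem \ref{main_th}. For $m=\binom n2-4$, the four missing edges form a star in $\cL$ but not in $\cR$ or $\cS$. Hence $\cL$ is $c_2$-minimal, and the claim follows from Proposition \ref{cross_prop}(i) and Lemma \ref{threshold_lemma}.
\end{proof}

\end{document}
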